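\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{H}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title{Convergence of the artificial centering hit-and-run algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Artificial centering hit-and-run, proposed by Kaufman and Smith in 1998, samples a convex body along directions that join a running center to a past state. It is widely used, but it is not Markovian, its transition kernel is discontinuous in total variation as a function of the center, and no convergence proof was available. We show that the unmodified algorithm converges to the uniform distribution on every convex body, in every dimension. The learned directions do not degenerate, the strong law of large numbers holds with a polynomial rate for all bounded measurable functions, and the iterates converge in distribution. The strong law also holds for the variant used in metabolic flux sampling.
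\end{abstract}

\section{Introduction}

Hit-and-run methods \cite{smith} simulate the uniform distribution $\pi$ on a convex body $K\subset\R^d$, $d\ge2$, by moving along chords. For $v\neq0$, let $Q_v(x,\cdot)$ be the uniform distribution on the chord $K\cap(x+\R v)$, and set $Q_0(x,\cdot)=\delta_x$. With isotropic directions the method is slow on elongated bodies, and Kaufman and Smith \cite{ks} proposed to learn the directions during the run. Their \emph{artificial centering hit-and-run} (ACHR) algorithm is the recursion
\begin{equation}\label{eq:achr}
Y_n\sim\mu_n,\qquad X_{n+1}\sim Q_{Y_n-c_n}(X_n,\cdot),\qquad c_{n+1}=c_n+\frac{X_{n+1}-c_n}{n+1},
\end{equation}
where the \emph{archive} $\mu_n$ is the empirical measure of $X_1,\dots,X_n$ and the \emph{center} $c_n$ is its mean. This form also describes implementations that update the center but draw $Y_n$ from a fixed set of warm-up points.

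Our aim is to prove that \eqref{eq:achr} samples $\pi$. Convergence is classical when the law of the direction is fixed \cite{smith,brs}, but these results do not cover ACHR. The algorithm nevertheless became a standard tool for sampling the flux polytopes of metabolic networks \cite{sp,optgp}. The missing guarantee has been pointed out repeatedly, and it is one of the reasons given for replacing ACHR by Markovian samplers \cite{dmp,chrr,fsa}. To our knowledge the question has remained open since \cite{ks}.

The theory of adaptive Markov chain Monte Carlo does not answer it, for two reasons. The first is continuity. The usual results need successive kernels to be close in total variation \cite{am,rr,fmp}, at least on average over time \cite{lv}. In \eqref{eq:achr} the kernel is carried by finitely many lines, which turn when the center moves. Successive kernels are therefore, in general, mutually singular. Stochastic approximation with discontinuous kernels is listed as an open direction in \cite[Section 6.2]{cm}.

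The second reason is stability. The general results, including their Wasserstein versions \cite{br,hr}, assume a form of ergodicity that is uniform in the parameter. Nothing in \eqref{eq:achr} enforces it. If the archive concentrates near a hyperplane, the directions become almost parallel to that hyperplane, which tends to keep the chain there. The analogous question for the Adaptive Metropolis algorithm is studied in \cite{vihola}, where collapse is excluded in dimension one, or after adding a fixed proposal component.

A related discontinuity is treated by Fort, Moulines, Schreck and Vihola \cite{fmsv}. To handle a field that is discontinuous in the parameter, they freeze the parameter some steps in the past, take the envelope of the field over the neighborhood in which the parameter then moves, and bound only the integral of this envelope under the invariant law. We borrow the freezing step and apply it to the archive, while the center keeps moving. The result of \cite{fmsv} still assumes that the kernels are H\"older in total variation, and a supremum over nearby centers is not small here. We use an entropy estimate, integrated over the state and the nearby centers. This works because, once the archive is frozen, the pair $(X_n,nc_n)$ preserves Lebesgue measure.

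Theorem~\ref{th:main} shows that the archive does not collapse and that the algorithm converges, under conditions that involve only the initialization. Besides \cite{fmsv}, we borrow the control of a time-averaged Dirichlet form by the initial entropy \cite{gpv}, and the use of axis-parallel paths on several scales from the analysis of coordinate hit-and-run \cite{lave,nrs}. The stability proof shares with \cite{vihola} the principle that a small spread must grow. The estimates we need are proved below.

Section~\ref{sec:main} contains the algorithm, the assumptions and the theorem, and Section~\ref{sec:ex} gives two applications. Sections~\ref{sec:proofs} and~\ref{sec:proofs-ex} contain the proofs.

\section{Main results}\label{sec:main}

The algorithm starts at a time $n_0\ge1$, after a warm-up phase whose output we regard as deterministic.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
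\textbf{Algorithm 1 (ACHR).} Input: a state $X_{n_0}$, a center $c_{n_0}$ and an archive $\mu_{n_0}$.\\
For $n\ge n_0$:
\begin{enumerate}[nosep]
\item draw $Y_n$ from $\mu_n$;
\item draw $X_{n+1}$ from $Q_{Y_n-c_n}(X_n,\cdot)$;
\item set $c_{n+1}=(nc_n+X_{n+1})/(n+1)$ and form $\mu_{n+1}$ according to H\ref{h3}.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{assumption}\label{h1}
The set $K$ is compact and convex, $X_{n_0}$ is an interior point of $K$, and $c_{n_0}\in K$.
\end{assumption}

No regularity of the boundary is required. Almost surely, all the states are interior points.

\begin{assumption}\label{h2}
The probability measure $\mu_{n_0}$ is carried by $K$ and is not carried by a hyperplane.
\end{assumption}

This holds almost surely if the warm-up consists of at least $d$ isotropic hit-and-run steps. It cannot be dropped: a hyperplane containing the initial state, center and archive contains the whole trajectory.

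\begin{assumption}\label{h3}
One of the following rules is used.
\begin{enumerate}[label=(\alph*),nosep]
\item Growing archive: for all $n\ge n_0$, $\mu_n=n^{-1}\sum_{j=1}^n\delta_{X_j}$ and $c_n=n^{-1}\sum_{j=1}^nX_j$, where $X_1,\dots,X_{n_0}$ are the warm-up points.
\item Fixed archive: $\mu_n=\mu_{n_0}$ for all $n\ge n_0$.
\end{enumerate}
\end{assumption}

Rule (a) is the algorithm of \cite{ks}. Let $\bar c$ denote the centroid of $K$.

\begin{theorem}\label{th:main}
Assume H\ref{h1} to H\ref{h3}.
\begin{enumerate}[label=(\roman*)]
\item The archive is stable: almost surely, the smallest eigenvalue of the covariance matrix of $\mu_n$ is bounded away from zero.
\item For every uniformly bounded sequence $\{f_k\}$ of Borel functions on $K$, almost surely,
\[
\frac1n\sum_{k=n_0+1}^n\big\{f_k(X_k)-\pi(f_k)\big\}=O(n^{-1/7}).
\]
In particular, almost surely, the empirical measure of the states converges weakly to $\pi$ and $c_n\to\bar c$.
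\item Under H\ref{h3}(a), the law of $X_n$ converges weakly to $\pi$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section~\ref{sec:proof-main}.
\end{proof}

The exponent $1/7$ is not optimized. The theorem is asymptotic and gives no useful dependence on the dimension or on the shape of $K$, so it is compatible with the slow convergence reported in \cite{dmp,chrr}. We do not treat nonconvex regions.

\section{Examples}\label{sec:ex}

\subsection{Flux sampling}
The steady states of a metabolic network form a polytope
\[
K=\{x\in\R^q: Mx=0,\ l_i\le x_i\le u_i\text{ for }1\le i\le q\},
\]
which we view as a convex body in its affine hull. A common practice is to compute warm-up points by linear programming, to use them as a fixed archive, and to keep one state out of $\kappa$. The output is summarized by distribution functions and quantiles of fluxes, which involve discontinuous test functions.

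\begin{proposition}\label{prop:flux}
Assume H\ref{h1} to H\ref{h3} in the affine hull of $K$. Let $\kappa\ge1$ be an integer and let $\phi$ be a linear function that is not constant on $K$. Almost surely, the empirical distribution function of the values $\phi(X_{\kappa k})$ converges uniformly to the distribution function of $\phi$ under $\pi$, and every empirical quantile of order in $(0,1)$ converges to the corresponding quantile.
\end{proposition}
\begin{proof}
See Section~\ref{sec:proofs-ex}.
\end{proof}

\subsection{The learned directions}
ACHR was designed to imitate the direction from the center of $K$ to a uniform point. It does so in the limit. For a unit vector $u$, set $\rho_K(u)=\max\{t:\bar c+tu\in K\}$.

\begin{proposition}\label{prop:dir}
Assume H\ref{h1}, H\ref{h2} and H\ref{h3}(a). Almost surely, the conditional law of the direction of $Y_n-c_n$ given the past converges weakly to the law with density $\rho_K^d/(d\vol K)$ with respect to the surface measure of the unit sphere.
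\end{proposition}
\begin{proof}
See Section~\ref{sec:proofs-ex}.
\end{proof}

\section{Proofs}\label{sec:proofs}

Section~\ref{sec:prelim} collects properties of the moves, and Section~\ref{sec:frozen} studies the chain with a frozen archive. In Section~\ref{sec:proof-main} we state an estimate over short windows (Proposition~\ref{prop:window}) and a recurrence property of the archive (Proposition~\ref{prop:rec}), and deduce Theorem~\ref{th:main}. The two propositions are proved in Sections~\ref{sec:proof-window} and~\ref{sec:proof-rec}.

We write $B(x,r)$ for a closed Euclidean ball, $\dep(x)$ for the distance from $x\in K$ to the boundary, and $\|\cdot\|$ for the total variation norm. The $\sigma$-field $\F_n$ is generated by all draws up to and including $X_n$. We say that $Z$ has density $h$ \emph{on the event $E$} if the measure $\PP(E,Z\in\cdot)$ has Lebesgue density $h$. The times $n=2^in_0$, $i\ge0$, are called \emph{dyadic}. The letter $C$ denotes a finite constant that may change from line to line.

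\subsection{Preliminary results on the moves}\label{sec:prelim}

The first lemma holds however the directions are chosen from the past.

\begin{lemma}\label{lem:pers}
Let $\varphi$ be either $\dep$ or $|\cdot|$. For a stopping time $k$ with $\varphi(X_k)>0$, an integer $\ell\ge0$ and $s\in(0,1)$,
\[
\PP\Big(\min_{0\le j\le\ell}\varphi(X_{k+j})\le s\,9^{-\ell}\varphi(X_k)\,\Big|\,\F_k\Big)\le\sqrt s .
\]
\end{lemma}
\begin{proof}
Let $X'$ be uniform on a chord through $x$. We claim that $\PP(\varphi(X')\le s\varphi(x))\le2s$. Write $X'=x+t(w-x)$, where $w$ is an endpoint of the chord and $t$ is uniform on $[0,1]$. Concavity gives $\dep(X')\ge(1-t)\dep(x)$, which proves the claim for $\dep$. If the chord meets $B(0,s|x|)$, the part inside this ball has length at most $2s|x|$ and the rest has length at least $(1-s)|x|$. This proves it for $|\cdot|$.

Hence $\E[(\varphi(x)/\varphi(X'))^{1/2}]\le3$. Apply the maximal inequality to the nonnegative supermartingale $3^{-j}\varphi(X_{k+j})^{-1/2}$.
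\end{proof}

A time $k$ is called \emph{central} if
\begin{equation}\label{eq:central}
X_k+\tfrac14(K-c_k)\subset K .
\end{equation}
This notion is affine invariant. The next lemma shows that archive points close to the current state produce central times.

\begin{lemma}\label{lem:center}
Suppose that $B(c_k,r)\subset K$. If $k$ is central, then $\dep(X_k)\ge r/4$. In any case,
\[
\PP(k+1\text{ is central}\mid\F_k)\ge\tfrac12\,\mu_k\big(B(X_k,r/2)\big).
\]
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:central}. Suppose that $|X_k-Y_k|\le r/2$. The point $z=c_k+X_k-Y_k$ lies on the chord, and
\[
z+\tfrac12(K-c_k)=\tfrac12\big(c_k+2(X_k-Y_k)\big)+\tfrac12K\subset K .
\]
With probability at least $1/2$, $X_{k+1}=(z+w)/2$ for some $w\in K$, and then $X_{k+1}+\frac14(K-c_k)\subset K$. Also $X_{k+1}+\frac14(K-X_{k+1})\subset K$. Since $c_{k+1}$ is a convex combination of $c_k$ and $X_{k+1}$, the time $k+1$ is central.
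\end{proof}

For $T\ge1$, a measure $\mu$ is called \emph{$T$-spread} if, for every hyperplane $H$,
\[
\mu\{y:|y|\le T,\ \dist(y,H)\ge1/T\}\ge1/T .
\]
For $c\in\R^d$, let
\[
\mathcal A(c)=\big\{(y_1,\dots,y_d)\in B(0,T)^d:|\det(y_1-c,\dots,y_d-c)|\ge T^{-d}\big\}.
\]
If $\mu$ is $T$-spread, choosing each $y_i$ away from a hyperplane through $c,y_1,\dots,y_{i-1}$ gives
\begin{equation}\label{eq:frames}
\mu^{\otimes d}(\mathcal A(c))\ge T^{-d}\qquad\text{for all }c .
\end{equation}

\begin{lemma}\label{lem:spread}
Let $a,\beta>0$ and $D\ge1$. Let $\nu$ be a measure on $B(0,D)$ with mass in $[1/2,1]$, such that $\int\dist(y,H)^\beta\nu(\dd y)\ge a$ for every hyperplane $H$ meeting $B(0,2D)$. Then $\nu$ is $T$-spread for some $T$ depending only on $a$, $\beta$ and $D$.
\end{lemma}
\begin{proof}
If $H$ misses $B(0,2D)$, every point of $B(0,D)$ is at distance at least $1$ from $H$. Otherwise the integrand is at most $(3D)^\beta$, so it exceeds $a/2$ on a set of measure at least $a(3D)^{-\beta}/2$.
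\end{proof}

\subsection{Regularity of the chain with a frozen archive}\label{sec:frozen}

In this section $\mu_j=\mu$ is a fixed probability measure on an arbitrary convex body $K$. The center still moves. Put $S_j=jc_j$, so that $S_{j+1}=S_j+X_{j+1}$.

\begin{lemma}\label{lem:inv}
If $(X_j,S_j)$ has density $h$ on an event $E\in\F_j$, then on $E$ the pair $(X_{j+1},S_{j+1})$ has the density $h'$ given by
\[
h'(x,s+x)=\int\mu(\dd y)\,\big[Q_{y-s/j}\,h(\cdot,s)\big](x).
\]
In particular $\sup h'\le\sup h$.
\end{lemma}
\begin{proof}
The operator $Q_v$ is the conditional expectation under $\pi$ given the projection on $v^\perp$, so it is self-adjoint. The right-hand side is therefore the density of $(X_{j+1},S_j)$ on $E$. The map $(x,s)\mapsto(x,s+x)$ has Jacobian one.
\end{proof}

We next show that $2d$ steps suffice to create such a density.

\begin{lemma}\label{lem:trial}
Let $\mu$ be $T$-spread. There are constants $p>0$ and $C$, depending only on $d$ and $T$, and sets $\mathcal G(c)$ with $\mu^{\otimes2d}(\mathcal G(c))\ge p$, such that the following holds. Let $\Lambda\ge1$, $\delta>0$ and $k\ge C\Lambda$. Let $E_k(\delta,\Lambda)$ be the event that
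\[
|c_k|\le T+1,\quad (Y_k,\dots,Y_{k+2d-1})\in\mathcal G(c_k),\quad |X_j|\le\Lambda\text{ and }\dep(X_j)\ge\delta\text{ for }k\le j\le k+2d .
\]
Given $\F_k$, the pair $(X_{k+2d},S_{k+2d})$ has on $E_k(\delta,\Lambda)$ a density bounded by $C\delta^{-2d}$.
\end{lemma}
\begin{proof}
For $\eta>0$ to be chosen, let $\mathcal G(c)$ consist of the $(y_1,\dots,y_{2d})\in\mathcal A(c)\times\mathcal A(c)$ with $|y_{d+i}-y_i|\le\eta$ for $i\le d$. Split $B(0,T)^d$ into $J$ cells of diameter at most $\eta$. By \eqref{eq:frames} and the Cauchy--Schwarz inequality, we may take $p=T^{-2d}/J$.

Condition on $\F_k$ and on $(Y_k,\dots,Y_{k+2d-1})=(y_1,\dots,y_{2d})\in\mathcal G(c_k)$. Put $v_i=y_i-c_k$, so that $1/C\le|v_i|\le C$. Write
\[
X_{k+i}=X_{k+i-1}+t_i(y_i-c_{k+i-1}),\qquad 1\le i\le2d .
\]
Together with the recursion for the center, this defines a polynomial map $\Theta:t\mapsto(X_{k+2d},S_{k+2d})$ from $\R^{2d}$ to itself. On $E_k(\delta,\Lambda)$ we have $|c_{k+i}-c_k|\le C\Lambda/k$. If $k/\Lambda$ is large, it follows that $t$ lies in a cube $[-C\Lambda,C\Lambda]^{2d}$. Each chord has length at least $2\delta$, so the density of $t$ on this event is at most $C\delta^{-2d}$.

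On the cube, induction on $i$ gives $|X_{k+i}|\le C\Lambda$, $|c_{k+i}-c_k|\le C\Lambda/k$, $|\partial_{t_l}c_{k+i}|\le C/k$ and
\[
|\partial_{t_l}X_{k+i}-v_l\mathbf 1_{\{l\le i\}}|\le C\Lambda/k .
\]
Thus the differential of $\Theta$ is within $C\Lambda/k$ of the linear map
\[
\Theta_0(t)=\Big(\sum_{i=1}^{2d}t_iv_i,\ \sum_{i=1}^{2d}(2d+1-i)\,t_iv_i\Big).
\]
If $v_{d+i}=v_i$ for all $i\le d$, then in the basis $v_1,\dots,v_d$ the map $\Theta_0$ splits into $2\times2$ blocks of determinant $-d$. Its inverse is then bounded in terms of $d$ and $T$. For $\eta$ small and $k/\Lambda$ large, we obtain $|\Theta(t)-\Theta(t')|\ge|t-t'|/C$ on the cube. So $\Theta$ increases densities by at most a constant factor.
\end{proof}

The last lemma bounds the oscillation of a function by its integrated oscillation along chords, outside a boundary layer of small measure.

\begin{lemma}\label{lem:poinc}
Let $K'$ be a convex body with $B(z,1/T)\subset K'\subset K\cap B(0,R)$, and put $K'_\delta=z+(1-\delta)(K'-z)$. Let $|v_i|\le2T+1$ and $|\det(v_1,\dots,v_d)|\ge T^{-d}$. For $h\in L^1(K)$, let $b$ be the mean of $h$ on $K'_{1/2}$. Then, for $\delta\in(0,1/2)$,
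\[
\int_{K'_\delta}|h-b|\le C\log(1/\delta)\sum_{i=1}^d\int_K|h-Q_{v_i}h| ,
\]
where $C$ depends only on $d$, $T$ and $R$.
\end{lemma}
\begin{proof}
Use coordinates with origin $z$ and basis $v_1,\dots,v_d$. Then $[-r,r]^d\subset K'\subset[-1/r,1/r]^d$ for some $r=r(d,T,R)>0$. Put $g=\sum_i|h-Q_{v_i}h|$. If $x,x'\in K$ differ only in coordinate $i$, then $Q_{v_i}h(x)=Q_{v_i}h(x')$, so $|h(x)-h(x')|\le g(x)+g(x')$.

Let $F$ and $F'$ be maps of the form $x\mapsto\lambda x+w$ with $\lambda\in[1/2,1]$. Suppose that, for each $x$ in a Borel set $A$, the coordinate box with opposite corners $F(x)$ and $F'(x)$ lies in $K'$. Go from $F(x)$ to $F'(x)$ one coordinate at a time. Each intermediate corner is an affine function of $x$ with Jacobian at least $2^{-d}$. Hence
\begin{equation}\label{eq:stair}
\int_A|h\circ F-h\circ F'|\le d\,2^{d+1}\int_Kg .
\end{equation}

For $x\in K'_\delta$, the cube of half-side $r(\delta+s)/2$ centered at $(1-s)x$ lies in $K'$. So \eqref{eq:stair} applies to $F(x)=(1-s)x$ and $F'(x)=(1-s')x$ whenever $0\le s\le s'\le1/2$ and $s'-s\le r^2(\delta+s)/2$. At most $C\log(1/\delta)$ such steps lead from $0$ to $1/2$. Therefore
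\[
\int_{K'_\delta}|h(x)-h(x/2)|\,\dd x\le C\log(1/\delta)\int_Kg .
\]

Next fix $w$, and let $A$ be the set of $x$ such that $x$ and $x+w$ both lie in $K'_{1/2}$. Every point of the segment $[x,x+w]$ is the center of a cube of half-side $r/2$ contained in $K'$. A bounded number of translations in \eqref{eq:stair} gives $\int_A|h(x)-h(x+w)|\,\dd x\le C\int_Kg$. Integrating over $w$ yields $\int_{K'_{1/2}}|h-b|\le C\int_Kg$. The two bounds together prove the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:proof-main}

The main estimate says that, over a window, the chain with a frozen archive is close to uniform on a bounded part of $K$. Its constants do not depend on $K$, which will allow us to use it after a change of coordinates.

\begin{proposition}\label{prop:window}
Let $T,A\ge1$ and $R\ge2T$. There is $L_0=L_0(d,T,A,R)$ with the following property. Let $K$ be a convex body containing a ball $B(z,1/T)$ with $|z|\le T$, and let $\mu$ be a $T$-spread probability measure on $K$. Let
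\[
L\ge L_0,\qquad R\le\Lambda\le L^A,\qquad m\ge L^2\Lambda^2 .
\]
Start the chain with fixed archive $\mu$ at time $m$, with $|c_m|\le T$ and $\dep(X_m)\ge L^{-A}$. Let $\nu_j$ be the law of $X_{m+j}$ restricted to the event
\[
\mathcal L_j=\{|X_{m+i}|\le\Lambda\text{ for }1\le i\le j\},
\]
and let $\pi'$ be the uniform distribution on $K'=K\cap B(0,R)$. Then
\[
\sum_{j=1}^L\big\|\nu_j|_{K'}-\nu_j(K')\,\pi'\big\|\le\sqrt L\,\log^2L .
\]
\end{proposition}
\begin{proof}
See Section~\ref{sec:proof-window}.
\end{proof}

Under H\ref{h3}(a), we may freeze the archive at any stopping time $m$. Indeed, until a point of index larger than $m$ is selected, the algorithm coincides with the chain with fixed archive $\mu_m$. The two processes can thus be coupled so that
\begin{equation}\label{eq:freeze}
\PP(\text{they differ before time }m+L+1\mid\F_m)\le L^2/m .
\end{equation}

\begin{proposition}\label{prop:rec}
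Assume H\ref{h1}, H\ref{h2} and H\ref{h3}(a). There is a constant $T_0$ such that, almost surely, $\mu_n$ is $T_0$-spread for infinitely many dyadic $n$.
\end{proposition}
\begin{proof}
See Section~\ref{sec:proof-rec}.
\end{proof}

\begin{corollary}\label{cor:block}
Assume H\ref{h1} and H\ref{h2}. Let $T\ge1$, $|f_k|\le1$ and
\[
\mathcal B_n=\Big\{\max_{n<l\le2n}\Big|\sum_{k=n+1}^l\{f_k(X_k)-\pi(f_k)\}\Big|>n^{6/7}\Big\}.
\]
For all large $n$:
\begin{enumerate}[label=(\alph*),nosep]
\item under H\ref{h3}(a), $\PP(\mathcal B_n,\ \mu_n\text{ is $T$-spread})\le1/n$;
\item under H\ref{h3}(b), $\PP(\mathcal B_n,\ \dep(X_k)\ge k^{-d-2}\text{ for }n\le k\le2n)\le1/n$.
\end{enumerate}
\end{corollary}
\begin{proof}
Put $L=\lfloor n^{1/3}\rfloor$. We apply Proposition~\ref{prop:window} with $T$ enlarged if necessary and with a constant $R=\Lambda$ such that $K\subset B(0,R)$. Then $\nu_j$ is the full law of the state, and $\pi'=\pi$.

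(a) Condition on $\F_n$, with $\mu_n$ being $T$-spread. For $n\le k\le2n$ we have $\mu_k\ge\mu_n/2$, so $\mu_k$ is $2T$-spread. The distance to a supporting hyperplane is affine on $K$, so $B(c_k,r)\subset K$ with $r=1/(2T^2)$.

Let $k_1$ be the first central time at or after $n$, and let $k_{i+1}$ be the first central time at or after $k_i+L$. If $k_i<2n$, then Lemma~\ref{lem:center}, Proposition~\ref{prop:window} and \eqref{eq:freeze} give
\begin{equation}\label{eq:bias}
\Big|\E\Big[\sum_{k=k_i+1}^{k_i+L}\{f_k(X_k)-\pi(f_k)\}\,\Big|\,\F_{k_i}\Big]\Big|\le C\sqrt L\log^2L .
\end{equation}
There are at most $n/L+1$ such windows, and each sum is at most $2L$ in absolute value. By the maximal form of Azuma's inequality, with probability at least $1-1/(2n)$ all partial sums over these windows are bounded by
\[
Cn L^{-1/2}\log^2n+C\sqrt{nL}\,\log n=o(n^{6/7}).
\]

It remains to count the \emph{uncovered} times $k\in[n,2n)$, namely those outside $\bigcup_i[k_i,k_i+L)$. Split $K$ into $J$ cells of diameter at most $r/2$. Call $k$ \emph{light} if fewer than $n/\sqrt L$ of the points $X_1,\dots,X_k$ lie in the cell of $X_k$. There are at most $Jn/\sqrt L$ light times. If $k$ is uncovered and not light, Lemma~\ref{lem:center} shows that $k+1$ is central with conditional probability at least $1/(4\sqrt L)$. In that case $k+1$ is one of the $k_i$, and at most $n/L+1$ of these lie in $[n,2n]$. By Chernoff's bound, the number of such times $k$ is at most $20n/\sqrt L$, except with probability $e^{-n/(2L)}$. The uncovered times, and an incomplete last window, thus contribute $o(n^{6/7})$.

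(b) By H\ref{h2} and Lemma~\ref{lem:spread} with $\beta=2$, the archive is $T$-spread for some $T$. Take $k_i=n+(i-1)L$. Proposition~\ref{prop:window} with $A=3d+7$ gives \eqref{eq:bias} on the event $\{\dep(X_{k_i})\ge k_i^{-d-2}\}$. Multiply each window sum by the indicator of this event and apply Azuma's inequality as above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Parts (i) and (ii) under H\ref{h3}(a).} Let $\lambda>0$ be the smallest eigenvalue of the covariance of $\pi$. By Lemma~\ref{lem:spread} with $\beta=2$, there is $T\ge T_0$ such that every probability measure on $K$ with covariance at least $\lambda I/4$ is $T$-spread.

Apply Corollary~\ref{cor:block}(a) to the given sequence $\{f_k\}$ and to the monomials of degree at most two, all suitably rescaled. By the Borel--Cantelli lemma, almost surely and for all large dyadic $n$, none of the corresponding events $\mathcal B_n$ occurs if $\mu_n$ is $T$-spread. The empirical covariance of $X_{n+1},\dots,X_{2n}$ is then at least $\lambda I/2$. Hence the covariance of $\mu_{2n}$ is at least $\lambda I/4$, and $\mu_{2n}$ is again $T$-spread.

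Proposition~\ref{prop:rec} starts this induction. So $\mu_n$ is $T$-spread, and $\mathcal B_n$ fails, for all large dyadic $n$. Part (i) follows from H\ref{h2} and the bound $\mu_k\ge\mu_n/2$ for $n\le k\le2n$. Part (ii) follows by summing over the dyadic blocks.

\emph{Parts (i) and (ii) under H\ref{h3}(b).} Part (i) is H\ref{h2}. Choose $T$ such that the archive is $T$-spread and $K\subset B(0,T)$. By Lemma~\ref{lem:trial}, the events $E_k(\delta,T)$, with $k$ large and $\delta$ rational, have a union of probability one. Fix one of them. By Lemma~\ref{lem:inv}, $(X_n,S_n)$ has on this event a density bounded by $C\delta^{-2d}$ for every $n\ge k+2d$. Now $S_n\in nK$, and $\{x\in K:\dep(x)<\epsilon\}$ has volume at most $C\epsilon$. Therefore
\[
\PP\big(E_k(\delta,T),\ \dep(X_n)<n^{-d-2}\big)\le C\delta^{-2d}n^{-2}.
\]
So $\dep(X_n)\ge n^{-d-2}$ for all large $n$, almost surely. Corollary~\ref{cor:block}(b) and the Borel--Cantelli lemma give (ii).

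\emph{Part (iii).} Put $r=\dep(\bar c)/2$. By (ii), there is a constant $p>0$ such that, almost surely and for all large $k$,
\[
B(c_k,r)\subset K,\qquad\inf_{x\in K}\mu_k(B(x,r/2))\ge2p .
\]
By Lemma~\ref{lem:center}, the probability that $\dep(X_k)<r/4$ for all $k\in(n-\ell,n]$ is at most $(1-p)^\ell+o(1)$ as $n\to\infty$. Together with Lemma~\ref{lem:pers}, this shows that the laws of the $X_n$ are tight in the interior $K^\circ$ of $K$.

Let $P=\int\pi(\dd y)\,Q_{y-\bar c}$, and let $f$ be bounded and continuous on $K^\circ$. The map $(x,v)\mapsto Q_vf(x)$ is continuous on $K^\circ\times(\R^d\setminus\{0\})$. Thus $Pf$ is continuous, and by (ii), $\int\mu_n(\dd y)\,Q_{y-c_n}f\to Pf$ uniformly on compact subsets of $K^\circ$, almost surely. By tightness, $\E f(X_{n+1})-\E Pf(X_n)\to0$. Iterating, for each $\ell$,
\[
\E f(X_n)-\E P^\ell f(X_{n-\ell})\to0 .
\]
The law of the direction in $P$ dominates a multiple of the isotropic law. With isotropic directions, the transition density is at least a constant times $(\operatorname{diam}K)^{-d}$. Hence $P(x,\cdot)\ge p'\pi$ for some $p'>0$ and all $x\in K^\circ$. Since $\pi P=\pi$, we get $P^\ell f\to\pi(f)$ uniformly, and (iii) follows.
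\end{proof}

\subsection{Proof of Proposition~\ref{prop:window}}\label{sec:proof-window}

Constants depend only on $d$, $T$, $A$ and $R$. On $\mathcal L_j$, with $1\le j\le L$, the pair $(X_{m+j},S_{m+j})$ lies in
\[
\Omega=B(0,\Lambda)\times B(S_m,L\Lambda).
\]
This set has volume at most $L^C$. Its second factor describes the neighborhood in which the center moves, and every $s$ in that factor satisfies $|s|\le m(T+1)$.

\emph{Step 1: a bounded density.} Let $p$ be given by Lemma~\ref{lem:trial}, and put
\[
I=\lceil p^{-1}\log L\rceil,\qquad j_0=1+2dI,\qquad\delta=L^{-A-2}9^{-j_0}\ge L^{-C}.
\]
Let $E$ be the union of the events $E_{m+1+2di}(\delta,\Lambda)$, $0\le i<I$. By Lemma~\ref{lem:pers}, the depth falls below $\delta$ during the first $j_0$ steps with probability at most $1/L$. The probability that $\mathcal L_{j_0}$ holds and all $I$ groups of archive points miss their sets $\mathcal G$ is at most $(1-p)^I\le1/L$. Thus
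\begin{equation}\label{eq:lost}
\PP(\mathcal L_{j_0}\setminus E)\le2/L .
\end{equation}
By Lemmas~\ref{lem:inv} and~\ref{lem:trial}, for $j_0\le j\le L$ the pair $(X_{m+j},S_{m+j})$ has on $E\cap\mathcal L_j$ a density $h_j\le CI\delta^{-2d}\le L^C$, carried by $\Omega$.

\emph{Step 2: entropy.} Put $\epsilon=1/\vol(\Omega)$ and $\Phi(t)=(t+\epsilon)\log(1+t/\epsilon)-t$. This function is nonnegative, increasing and convex on $[0,\infty)$, with $\Phi''(t)=1/(t+\epsilon)$ and $\Phi(t)\le t\log(1+t/\epsilon)$. In particular $\int\Phi(h_{j_0})\le C\log L$. Define
\[
g_{j,y}(x,s)=\big[Q_{y-s/(m+j)}\,h_j(\cdot,s)\big](x).
\]
Passing from $\mathcal L_j$ to $\mathcal L_{j+1}$ only decreases the density. So Lemma~\ref{lem:inv} and Jensen's inequality give
\begin{equation}\label{eq:ent}
\int\Phi(h_{j+1})\le\int\mu(\dd y)\int\Phi(g_{j,y}).
\end{equation}

Write $h=h_j$ and $g=g_{j,y}$. Since $g$ is constant on the chords over which $h$ is averaged, $\int\Phi'(g)(h-g)=0$. Taylor's formula then yields
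\[
\int\Phi(h)-\int\Phi(g)\ge\frac12\int\frac{(h-g)^2}{h+g+\epsilon}.
\]
Moreover $\int|h-g|=2\int_\Omega(h-g)_+$ and $\int_\Omega(h+g+\epsilon)\le3$. By the Cauchy--Schwarz inequality,
\[
\Big(\int|h-g|\Big)^2\le24\Big(\int\Phi(h)-\int\Phi(g)\Big).
\]
Put $\mathcal D_j=\int\mu(\dd y)\int|h_j-g_{j,y}|$. Summing with \eqref{eq:ent} gives $\sum_{j=j_0}^L\mathcal D_j^2\le C\log L$, and so
\begin{equation}\label{eq:sumD}
\sum_{j=j_0}^L\mathcal D_j\le C\sqrt{L\log L}.
\end{equation}

\emph{Step 3: uniformity.} Let $b_j(s)$ be the mean of $h_j(\cdot,s)$ on $K'_{1/2}$. For fixed $s$, apply Lemma~\ref{lem:poinc} to $h_j(\cdot,s)$ with $v_i=y_i-s/(m+j)$. Average over $(y_1,\dots,y_d)\in\mathcal A(s/(m+j))$, using \eqref{eq:frames}, and integrate over $s$. For $\delta'\in(0,1/2)$ this gives
\[
\int\dd s\int_{K'_{\delta'}}|h_j(x,s)-b_j(s)|\,\dd x\le C\log(1/\delta')\,\mathcal D_j .
\]
The layer $K'\setminus K'_{\delta'}$ contributes at most $L^C\delta'$ to the same integral. Choose $\delta'$ to be a negative power of $L$ that makes this at most $1/L$. With \eqref{eq:lost} and $b_j=\int b_j(s)\,\dd s$, we obtain
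\[
\big\|\nu_j|_{K'}-b_j\vol(K')\,\pi'\big\|\le C\mathcal D_j\log L+3/L .
\]
Replacing $b_j\vol(K')$ by $\nu_j(K')$ at most doubles the left-hand side. The indices $j<j_0$ contribute $O(\log L)$. By \eqref{eq:sumD}, the sum in the proposition is at most $C\sqrt L\log^{3/2}L$, which is at most $\sqrt L\log^2L$ for large $L$. \qed

\subsection{Proof of Proposition~\ref{prop:rec}}\label{sec:proof-rec}

We measure the spread of the archive by a potential that is bounded above by $d\log k+C$, and show that it grows faster than this bound while the archive is degenerate. For $\beta\in(0,1]$, set
\[
N_k(u)=\min_{b\in\R}\sum_{j=1}^k|\ps u{X_j}-b|^\beta,\qquad
\Psi^\beta_k=\min_{u_1,\dots,u_d}\Big\{\sum_{i=1}^d\log N_k(u_i)-\beta\log|\det(u_1,\dots,u_d)|\Big\},
\]
where the second minimum is over bases of $\R^d$. The expression in braces is unchanged when a vector $u_i$ is rescaled. By H\ref{h2}, $N_k$ is continuous and positive on the unit sphere, so the minimum is attained. The sequence $\Psi_k^\beta$ is nondecreasing, and
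\begin{equation}\label{eq:upper}
\Psi_k^\beta\le d\log k+d\log(1+\operatorname{diam}K).
\end{equation}

The algorithm is affine equivariant, and an affine change of coordinates adds a constant to the sequence $\Psi^\beta$. At time $n$, take a minimizing basis scaled so that $N_n(u_i)=n$, with corresponding minimizers $b_i$. We call $x_i=\ps{u_i}x-b_i$ the \emph{$\beta$-coordinates at time $n$}; this is Auerbach's normalization. They are $\F_n$-measurable. Write $\Delta^\beta_n=\Psi^\beta_{2n}-\Psi^\beta_n\ge0$.

\begin{lemma}\label{lem:norm}
In the $\beta$-coordinates at time $n$, for every hyperplane $H$,
\begin{equation}\label{eq:norm}
\int\dist(y,H)^\beta\mu_n(\dd y)\ge d^{-\beta/2},\qquad\int|y|^\beta\mu_n(\dd y)\le d .
\end{equation}
Moreover $B(c_k,r)\subset K$ for $n\le k\le2n$, with $r=1/(2\sqrt d)$, and there is $C_0=C_0(d)$ such that
\begin{equation}\label{eq:growth}
\frac1n\sum_{k=n+1}^{2n}|X_k|^\beta\le C_0\exp(\Delta^\beta_n).
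\end{equation}
\end{lemma}
\begin{proof}
In these coordinates the standard basis is minimizing and $N_n(e_i)=n$. Replacing $e_i$ by a vector $u$ gives $N_n(u)\ge n|\ps u{e_i}|^\beta$ for each $i$. This proves the first bound in \eqref{eq:norm}. The second follows from $|y|^\beta\le\sum_i|y_i|^\beta$. If $H$ supports $K$, Jensen's inequality gives
\[
\dist(c_k,H)=\int\dist(y,H)\,\mu_k(\dd y)\ge\frac12\int\dist(y,H)\,\mu_n(\dd y)\ge r .
\]

Now let $u_1,\dots,u_d$ be unit vectors forming a minimizing basis at time $2n$, with minimizers $b_i$, and let $D=|\det(u_1,\dots,u_d)|$. Then
\[
\exp(\Delta^\beta_n)=D^{-\beta}\prod_{i=1}^d\frac{N_{2n}(u_i)}n,\qquad\frac{N_{2n}(u_i)}n\ge d^{-1/2}.
\]
Hence $D^{-\beta}N_{2n}(u_i)/n\le d^{d/2}\exp(\Delta_n^\beta)$ for each $i$. Summing $|b_i|^\beta\le|\ps{u_i}{X_j}-b_i|^\beta+|X_j|^\beta$ over $j\le n$ gives $n|b_i|^\beta\le N_{2n}(u_i)+dn$. Therefore
\[
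\sum_{k=n+1}^{2n}|\ps{u_i}{X_k}|^\beta\le2N_{2n}(u_i)+dn\le(2+d^{3/2})N_{2n}(u_i).
\]
Finally, Cramer's rule gives $|x|^\beta\le D^{-\beta}\sum_i|\ps{u_i}x|^\beta$, and \eqref{eq:growth} follows.
\end{proof}

We use two values of $\beta$. The value $\beta=1$ shows that central times are frequent unless the potential grows. Let $V_n$ be the number of central times in $(n,2n]$.

\begin{lemma}\label{lem:many}
There is $p_0=p_0(d)>0$ such that, for large $n$,
\[
\PP(\Delta_n^1\le4d,\ V_n<p_0n\mid\F_n)\le1/6 .
\]
\end{lemma}
\begin{proof}
Use the $1$-coordinates at time $n$. If $\Delta^1_n\le4d$, then by \eqref{eq:growth} at least $n/2-1$ of the times $n<k<2n$ satisfy $|X_k|\le2C_0e^{4d}$. Split this ball into $J=J(d)$ cells of diameter at most $r/2$. At the $i$-th visit to a cell, $\mu_k(B(X_k,r/2))\ge i/(2n)$. By Lemma~\ref{lem:center} and the Cauchy--Schwarz inequality,
\[
\sum_{k=n}^{2n-1}\PP(k+1\text{ is central}\mid\F_k)\ge\frac{(n/2-1)^2}{8nJ}\qquad\text{on }\{\Delta_n^1\le4d\}.
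\]
Take $p_0=1/(100J)$ and apply Azuma's inequality.
\end{proof}

A small value of $\beta$ is used to turn central times into growth. It ensures that a long jump keeps contributing to the potential for many steps.

\begin{lemma}\label{lem:gain}
There is $\gamma=\gamma(d)\in(0,1)$ such that, for every integer $\ell\ge1$, there exist $R$ and $L\ge\ell$ with the following property for all large $n$. Put $\beta=1/\ell$, and suppose that $K\not\subset B(0,R)$ in the $\beta$-coordinates at time $n$. For every central stopping time $k\in[n,2n)$, there are a stopping time $\tau\in(k,k+L]$ and an $\F_\tau$-measurable variable $\xi$ such that, in these coordinates,
\[
0\le\xi\le d\ell n,\qquad\xi\le\sum_{j=k+1}^\tau|X_j|^\beta,\qquad\E[\xi\mid\F_k]\ge\gamma\ell\,\E[\tau-k\mid\F_k].
\]
\end{lemma}
\begin{proof}
Put $\varrho=(4d\ell)^\ell$, so that $\varrho^\beta=4d\ell$. Recall that $\mu_k\ge\mu_n/2$. By \eqref{eq:central}, the chord used at time $k$ has length at least $|Y_k-c_k|/4$. Hence
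\begin{equation}\label{eq:jump}
\PP\big(|X_{k+1}|\ge|Y_k-c_k|/16\mid\F_k,Y_k\big)\ge1/2 .
\end{equation}
We distinguish three cases.

\emph{Case 1: $|c_k|\ge\varrho$.} By \eqref{eq:norm}, $\mu_n(|y|>\varrho/2)\le1/2$. So $|Y_k-c_k|\ge\varrho/2$ with probability at least $1/4$. By \eqref{eq:jump}, $|X_{k+1}|^\beta\ge\ell/8$ with probability at least $1/8$. Take $\tau=k+1$ and $\xi=\min(|X_{k+1}|^\beta,\ell/8)$.

\emph{Case 2: $|c_k|<\varrho$ and $\int_{\{|y|>2\varrho\}}|y|^\beta\mu_n(\dd y)\ge1/(6\sqrt d)$.} Let $O$ be the event that $Y_k$ has index at most $n$ and $|Y_k|>2\varrho$. Take $\tau=k+\ell$ on $O$, and $\tau=k+1$ otherwise. By \eqref{eq:norm}, $\PP(O\mid\F_k)\le1/\ell$, so $\E[\tau-k\mid\F_k]\le2$.

On $O$ we have $|Y_k-c_k|\ge|Y_k|/2$. Apply \eqref{eq:jump}, and then Lemma~\ref{lem:pers} with $s=1/4$. Since $\beta\ell=1$, with conditional probability at least $1/4$,
\[
|X_j|^\beta\ge\Big(\frac{9^{-\ell}}4\cdot\frac{|Y_k|}{32}\Big)^\beta\ge\frac{|Y_k|^\beta}{1152}\qquad\text{for all }k<j\le k+\ell .
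\]
Let $\xi=\ell|Y_k|^\beta/1152$ when $O$ and these inequalities hold, and $\xi=0$ otherwise. By \eqref{eq:norm}, $|Y_k|^\beta\le dn$ on $O$, so $\xi\le d\ell n$. Finally $\E[\xi\mid\F_k]\ge\ell/(8\cdot1152\cdot6\sqrt d)$.

\emph{Case 3: $|c_k|<\varrho$ and $\int_{\{|y|>2\varrho\}}|y|^\beta\mu_n(\dd y)<1/(6\sqrt d)$.} If $H$ meets $B(0,4\varrho)$ and $|y|>2\varrho$, then $\dist(y,H)\le3|y|$. For such $H$, \eqref{eq:norm} gives
\[
\int_{B(0,2\varrho)}\dist(y,H)^\beta\mu_n(\dd y)\ge\frac1{2\sqrt d}.
\]
Also $\mu_n(B(0,2\varrho))\ge1/2$. By Lemma~\ref{lem:spread}, $\mu_k$ is $T$-spread for some $T=T(d,\ell)$, which we take at least $\max(\varrho,1/r)$. By Lemmas~\ref{lem:center} and~\ref{lem:norm}, $B(c_k,r)\subset K$ and $\dep(X_k)\ge r/4$.

Since $K\not\subset B(0,R)$, the set $K'=K\cap B(0,R)$ contains $B(c_k,r)$ and a point of norm $R$. By convexity, we can fix $R=R(d,\ell)\ge2T$ so that $\vol K'\ge8\vol B(0,\varrho)$. Put $\Lambda=(L\ell)^\ell$ and $A=2\ell$. Fix $L=L(d,\ell)\ge\ell$ so large that Proposition~\ref{prop:window} applies for large $n$ and $\log^2L\le\sqrt L/8$.

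Let $W$ be the number of $j\in\{1,\dots,L\}$ such that $|X_{k+j}|\le\varrho$ and $|X_{k+i}|\le\Lambda$ for all $1\le i\le j$. Proposition~\ref{prop:window} and \eqref{eq:freeze} give, for large $n$,
\[
\E[W\mid\F_k]\le L/8+L/8+L^3/n\le L/2 .
\]
Take $\tau=k+L$ and $\xi=\min\big(L\ell,\sum_{j=k+1}^\tau|X_j|^\beta\big)$. If some state in the window lies outside $B(0,\Lambda)$, then $\xi=L\ell$. Otherwise $L-W$ states lie outside $B(0,\varrho)$, and each contributes at least $\ell$ to the sum. In both cases $\xi\ge\ell(L-W)$, so $\E[\xi\mid\F_k]\ge\ell L/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rec}]
Put $a=\gamma p_0/12$ and $q_0=\gamma p_0/(12d+6\gamma p_0)$. These constants, like $C_0$, depend only on $d$. Choose $\ell$ such that $q_0\log(a\ell/C_0)\ge2d$. Put $\beta=1/\ell$, and let $R$ and $L$ be given by Lemma~\ref{lem:gain}. Call $n$ \emph{degenerate} if $K\not\subset B(0,R)$ in the $\beta$-coordinates at time $n$. We claim that, for large degenerate $n$,
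\begin{equation}\label{eq:drift}
\E[\Delta^1_n+\Delta^\beta_n\mid\F_n]\ge2d .
\end{equation}

Work conditionally on $\F_n$. If $\PP(\Delta^1_n>4d)\ge1/2$, the claim holds. Otherwise Lemma~\ref{lem:many} gives $\PP(V_n\ge p_0n)\ge1/3$.

Let $k_1$ be the first central time at or after $n$. Given $k_i$, take $(\tau_i,\xi_i)$ from Lemma~\ref{lem:gain}, and let $k_{i+1}$ be the first central time at or after $\tau_i$. Keep only the indices with $k_i\le2n-L$. Every central time in $(n,2n-L]$ lies in some interval $[k_i,\tau_i)$, and the intervals $(k_i,\tau_i]$ are disjoint. Thus
\[
\sum_i(\tau_i-k_i)\ge V_n-L,\qquad\sum_i\xi_i\le\sum_{j=n+1}^{2n}|X_j|^\beta .
\]
Let $I$ be the first index with $\xi_1+\dots+\xi_I\ge a\ell n$, with $I=\infty$ if there is none, and put $q=\PP(I<\infty)$. The event $\{i\le I\}$ belongs to $\F_{k_i}$. For $n\ge2L/p_0$, Lemma~\ref{lem:gain} therefore gives
\[
a\ell n+q\,d\ell n\ \ge\ \E\sum_{i\le I}\xi_i\ \ge\ \gamma\ell\,\E\sum_{i\le I}(\tau_i-k_i)\ \ge\ \gamma\ell\,\frac{p_0n}2\Big(\frac13-q\Big).
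\]
This forces $q\ge q_0$. On $\{I<\infty\}$, \eqref{eq:growth} gives $\Delta_n^\beta\ge\log(a\ell/C_0)$. The choice of $\ell$ now proves \eqref{eq:drift}.

By \eqref{eq:upper}, the process
\[
Z_n=2d\log n+2d\log(1+\operatorname{diam}K)-\Psi^1_n-\Psi_n^\beta
\]
is nonnegative, and $Z_{2n}\le Z_n+2d\log2$. By \eqref{eq:drift}, for large degenerate $n$,
\[
\E[Z_{2n}-Z_n\mid\F_n]\le-2d(1-\log2)<0 .
\]
By optional stopping, from any large dyadic time the expected number of doublings until a nondegenerate time is finite. So almost surely infinitely many dyadic times are nondegenerate.

Let $n$ be such a time, and let $w>0$ be the minimal width of $K$ in the original coordinates. Let $\phi$ be an affine function with unit gradient in the original coordinates. Its oscillation on $K$ is at least $w$. In the $\beta$-coordinates $K\subset B(0,R)$, so the gradient of $\phi$ there has norm at least $w/(2R)$. By \eqref{eq:norm},
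\[
\int|\phi|^\beta\,\dd\mu_n\ge d^{-1/2}\big(w/(2R)\big)^\beta .
\]
Lemma~\ref{lem:spread} shows that $\mu_n$ is $T_0$-spread in the original coordinates, for a constant $T_0$ depending only on $K$.
\end{proof}

\section{Proofs of Section~\ref{sec:ex}}\label{sec:proofs-ex}

\begin{proof}[Proof of Proposition~\ref{prop:flux}]
For rational $t$, apply Theorem~\ref{th:main}(ii) with $f_k=\mathbf 1_{\{\phi\le t\}}$ if $\kappa$ divides $k$, and $f_k=0$ otherwise. Almost surely, the empirical distribution function converges at every rational point. The limit is continuous, so monotonicity makes the convergence uniform. The limit is also strictly increasing on the interval $\phi(K)$, so the quantiles converge.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dir}]
By Theorem~\ref{th:main}(ii), the conditional law of $Y_n-c_n$ converges weakly, almost surely, to the uniform distribution on $K-\bar c$. This distribution has no atom at $0$, and $v\mapsto v/|v|$ is continuous elsewhere. The laws of the directions therefore converge, and polar coordinates give the stated density.
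\end{proof}

\end{document}
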